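\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{The method of cutting chains and optimal bounds\\ for families with excluded subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $La(n,P)$ be the maximum number of subsets of $[n]$ that can be chosen without creating a weak copy of the poset $P$. We determine how large $La(n,P)/\binom{n}{\lfloor n/2\rfloor}$ can be, asymptotically in $n$, when $P$ has $p$ elements and height $h$. The answer is exact for most pairs $(p,h)$ with $p/h$ large. For all other pairs the error is less than $1$, and it tends to $0$ as $p/h\to\infty$. We find $La(n,P)$ exactly for a class of posets that extends the class of Burcsi and Nagy and allows almost arbitrary sizes for the inner levels. We also show that the conjecture of Bukh and of Griggs and Lu holds for almost all $p$-element posets when $p$ runs through a set of density one, and fails for almost all of them along another infinite set. The upper bounds come from cutting a random chain into pieces, one for each level of $P$.
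\end{abstract}

\section{Introduction}

Throughout the paper $\F$ is a family of subsets of $[n]=\{1,\dots,n\}$, and all posets are finite. The subsets of size $j$ form \emph{layer} $j$, and $[A,B]$ is the interval $\{F:A\subseteq F\subseteq B\}$.

\begin{definition}
A \emph{copy} of a poset $P$ in $\F$ is an injection $P\to\F$ that turns every relation of $P$ into an inclusion. The maximum size of a family with no copy of $P$ (a \emph{$P$-free} family) is $La(n,P)$. The largest $m$ such that any $m$ consecutive layers are $P$-free, for every $n$, is $e(P)$.
\end{definition}

\begin{notation}
We write $W_n=\binom{n}{\lfloor n/2\rfloor}$ and $x^+=\max(x,0)$. The total size of the $m$ middle layers is $\Sigma(n,m)$. The lower and upper limits of $La(n,P)/W_n$ are $\pi^-(P)$ and $\pi^+(P)$, so $e(P)\le\pi^-(P)\le\pi^+(P)$. The \emph{height} of $P$ is the size of its longest chain, and
\[
f(p,h)=\max\{\pi^+(P): P\text{ has $p$ elements and height }h\}.
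\]
The \emph{complete} poset $K_{a_1,\dots,a_h}$ consists of antichains (\emph{levels}) of sizes $a_1,\dots,a_h\ge1$, each lying entirely below the next. We put $D_a=K_{1,a,1}$.
\end{notation}

Our starting point is the following pair of results.

\begin{theorem}[Burcsi, Nagy \cite{BN}]\label{bn}
If $P$ has $p$ elements and height $h$, then $La(n,P)\le(\frac{p+h}2-1)W_n$ for $n\ge2$. Moreover, $La(n,P)=\Sigma(n,e(P))$ for $n>e(P)$ whenever $P$ can be built from
\[
K_1,\quad K_{2,2},\quad K_{1,3,1},\quad K_{2,3,2},\quad K_{1,4,4,1},\quad K_{1,4,2},\quad K_{2,4,1}
\]
by placing one poset entirely below another $(\oplus)$ and by gluing the greatest element of one poset to the least element of another $(\otimes)$.
\end{theorem}

Chen and Li \cite{CL} improved the general bound, and Guo, Chang, Chen and Li \cite{GCCL} refined it for graded posets. The best earlier bounds in terms of $p$ and $h$ are these.

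\begin{theorem}[Gr\'osz, Methuku, Tompkins \cite{GMT}]\label{gmt}
For every integer $k\ge1$,
\[
f(p,h)\le\frac{p-1}{2^k}+\Big(\frac{3k}2-1\Big)(h-1).
\]
Also $f(p,h)\le h\log_2(p/h+2)+2h$.
\end{theorem}

The lower bound in \cite{GMT} is $(h-2)\log_2(p/h)$, which leaves a gap of order $h+\log(p/h)$.

Among complete posets, Griggs, Li and Lu \cite{GLL} found $La(n,D_a)$ for most $a$, and Griggs and Li \cite{GLi} studied sums of such posets. Patk\'os \cite{Pat} found the asymptotics of $La(n,K_{r,s,t})$ for most $s$. These results agree with the conjecture of Bukh \cite{Bukh} and of Griggs and Lu \cite{GLu} that $\pi^-(P)=\pi^+(P)=e(P)$. That conjecture was disproved by Ellis, Ivan and Leader \cite{EIL}, and Tompkins \cite{Tom} showed that even $D_2$ violates it.

We improve both parts of Theorem \ref{bn}. In Section 3 we prove that
\[
La(n,P)\le\Big(k(h-2)+2+\frac{p-h-2}{2^k}\Big)W_n\qquad(k\ge1,\ n\ge2^{k+1}-2),
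\]
and that for all $p\ge h\ge3$ and the best $k$, the integer part of this coefficient equals $e(P)$ for some $P$. Section 4 extends the exact results. Section 5 deals with the fractional part and determines $f(p,h)$ up to $O(k^{-1/3})$. Section 6 treats almost all posets.

We do not obtain the exact value of $f(p,h)$ in every case. That would include $f(4,3)=\pi^+(D_2)$, which is only known to lie between $2.1479$ \cite{Tom} and $2.2072$ \cite{GMT2}.

\section{The method of cutting chains}

As in Lubell's argument \cite{Lub}, we count the members of $\F$ on a uniformly random maximal chain. The idea of grouping the chains by certain marked sets is the partition method of Griggs, Li and Lu \cite{GLL}. Markers placed where enough members of $\F$ have accumulated were used by Patk\'os \cite{Pat}, who also handled induced copies of posets with many levels. For weak copies a marker may itself be needed in the copy, and we keep exact account of this.

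\begin{definition}
Let $\lambda(0)=0$, and for $2^{m-1}\le s<2^m$ let
\[
\lambda(s)=\max\Big\{m,\ m+1-\frac{2^m-s}{W_m}\Big\}.
\]
We call $s$ \emph{good} if $\lambda(s)$ is an integer.
\end{definition}

The positive good numbers fill the ranges $2^{m-1}\le s\le2^m-W_m$. They are $1,2,4,5,8,9,10,16,\dots,22,32,\dots$, and they have density one. Since $W_{m+1}\le2^m$, the displayed formula also holds at $s=2^m$. Hence $\lambda$ is nondecreasing and
\begin{equation}\label{step}
\lambda(s+1)-\lambda(s)\le1/W_m\le1/2\qquad(2\le2^{m-1}\le s<2^m).
\end{equation}
The next estimate is essentially contained in \cite{GLL}.

\begin{lemma}\label{mass}
If an interval contains at most $s$ members of $\F$, then a random maximal chain of the interval contains at most $\lambda(s)$ of them on average.
\end{lemma}

\begin{proof}
We may assume $2^{m-1}\le s<2^m$ with $m\ge1$. Let $N$ be the dimension of the interval. If $N<m$, the chain has at most $m$ elements. Let $N\ge m$. A set of rank $j$ in the interval is on the chain with probability $1/\binom Nj$, so the average is at most
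\[
\frac s{W_m}+\sum_{j=0}^N\Big(1-\frac{\binom Nj}{W_m}\Big)^+.
\]
The terms with $\lfloor m/2\rfloor\le j\le N-\lfloor m/2\rfloor$ vanish. The others add up to at most
\[
2\sum_{j<\lfloor m/2\rfloor}\Big(1-\frac{\binom mj}{W_m}\Big)=m+1-\frac{2^m}{W_m}.\qedhere
\]
\end{proof}

From now on $K=K_{a_1,\dots,a_h}$ with $h\ge2$. An index $i$ is \emph{inner} if $1<i<h$.

\begin{definition}
A \emph{pattern} is a vector $\eps\in\{0,1\}^{h-1}$. We put $\eps_0=\eps_h=0$, $|\eps|=\sum\eps_i$ and
\[
s_i=a_i-1+\eps_{i-1}+\eps_i\qquad(1\le i\le h).
\]
For a positive integer $d$ let $\phi_d(0)=0$, and $\phi_d(s)=1+(s-1)/d$ for $s\ge1$. With the sums running over inner indices, define
\begin{align*}
\alpha(\eps)&=\min(s_1,1)+\min(s_h,1)+\textstyle\sum\lfloor\lambda(s_i)\rfloor-|\eps|,\\
\beta(\eps)&=\min(s_1,1)+\min(s_h,1)+\textstyle\sum\lambda(s_i)-|\eps|,\\
\beta_d(\eps)&=\phi_d(s_1)+\phi_d(s_h)+\textstyle\sum\lambda(s_i)-|\eps|.
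\end{align*}
Their maxima over all patterns are $\alpha(K)$, $\beta(K)$ and $\beta_d(K)$.
\end{definition}

For example, if $a_1,a_h\ge2$ and all inner $a_i$ are at least $3$, then by (\ref{step}) the zero pattern maximizes $\beta$, and
\begin{equation}\label{wide}
\beta(K)=2+\sum_{1<i<h}\lambda(a_i-1).
\end{equation}

\begin{lemma}\label{cut}
Let $w_j=\min\{1,\frac{j+1}d,\frac{n-j+1}d\}$. Every $K$-free family satisfies
\begin{equation}\label{lym}
\sum_{F\in\F}\frac{w_{|F|}}{\binom n{|F|}}\le\beta_d(K).
\end{equation}
\end{lemma}

\begin{proof}
We cut a maximal chain $C$ in stages, starting from $U_0=\emptyset$ and $\eps_0=0$. At stage $i$, let $U_i$ be the first set of $C$ with $U_i\supseteq U_{i-1}$ and
\begin{equation}\label{stop}
|\F\cap[U_{i-1},U_i]|\ge a_i+\eps_{i-1}.
\end{equation}
We define a bit $\eps_i$ and a \emph{block} $I_i$ as follows.
\begin{enumerate}
\item[(a)] If there is no such set, put $I_i=[U_{i-1},[n]]$ and $\eps_i=0$, and stop. All later blocks are empty and all later bits are $0$.
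\item[(b)] If $U_i\in\F$ and equality holds in (\ref{stop}), put $I_i=[U_{i-1},U_i]$ and $\eps_i=1$.
\item[(c)] Otherwise put $I_i=[U_{i-1},U_i^-]$ and $\eps_i=0$, where $U_i^-$ is the predecessor of $U_i$ on $C$.
\end{enumerate}
Case (c) is well defined, because $U_i=U_{i-1}$ leads to case (b). In all cases $|\F\cap I_i|\le s_i$.

Case (a) must occur by stage $h$. Otherwise, for each $i\le h$ we can select $a_i$ members of $\F\cap[U_{i-1},U_i]$, avoiding $U_{i-1}$ if $\eps_{i-1}=1$ and avoiding $U_i$ if $\eps_i=0$. A set selected at two stages $i<j$ would equal $U_i=\dots=U_{j-1}$, and so $\eps_i=1$. This is impossible for $j=i+1$ by our rule. It is impossible for $j>i+1$ because $[U_i,U_{i+1}]$ has at least $a_{i+1}+1\ge2$ elements. Thus the selected sets form a copy of $K$, a contradiction.

Call the sequence of blocks and bits the \emph{record} of $C$. Another chain has the same record if and only if it passes through the endpoints of all nonempty blocks. Indeed, the left side of (\ref{stop}) is monotone in $U_i$, and in case (b) it drops when $U_i$ is replaced by any proper subset. So, by induction on $i$, such a chain is cut at the same places. Consequently, if $C$ is uniformly random and we condition on its record, then $C\cap I_i$ is a uniformly random maximal chain of $I_i$.

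Fix a record. Let $I_i'=I_i\setminus\{U_i\}$ if $\eps_i=1$, and $I_i'=I_i$ otherwise. The sets $C\cap I_i'$ partition $C$. Give each $F\in\F$ the weight $w_{|F|}\le1$, and consider the expected weight of $\F\cap C\cap I_i'$.

For inner $i$ it is at most $\lambda(s_i)-\eps_i$ by Lemma \ref{mass}. The first block has the form $[\emptyset,V]$. A set $F\subsetneq V$ lies on $C$ with probability $1/\binom{|V|}{|F|}\le1/(|F|+1)$, so it contributes at most $1/d$. Hence $I_1'$ contributes at most $\phi_d(s_1)-\eps_1$. Dually, $I_h'$ contributes at most $\phi_d(s_h)$. The total is at most $\beta_d(\eps)$, and averaging over records gives (\ref{lym}).
\end{proof}

\begin{lemma}\label{count}
If $n\ge2d-2$ and $\beta_d(K)\le y$, then $La(n,K)\le yW_n$. If also $y$ is an integer and $y\le n-2d+3$, then $La(n,K)\le\Sigma(n,y)$. For all $n\ge1$,
\begin{equation}\label{asym}
La(n,K)\le\Big(\beta(K)+\frac{2(a_1+a_h-2)}n\Big)W_n.
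\end{equation}
\end{lemma}

\begin{proof}
Both $1/\binom nj$ and $(j+1)/\binom nj=(n+1)/\binom{n+1}{j+1}$ are nonincreasing for $0\le j\le n/2$. So $w_j/\binom nj$, which is symmetric about $n/2$, does not increase as $j$ approaches $n/2$. Also $w_j=1$ on the $n-2d+3$ middle layers. Thus every term of (\ref{lym}) is at least $1/W_n$, and in the integer case the $\Sigma(n,y)$ smallest possible terms already add up to $y$. This proves the first two claims. For (\ref{asym}), take $d=\lfloor n/2\rfloor+1$ and use $\beta_d(K)\le\beta(K)+(a_1+a_h-2)/d$.
\end{proof}

For lower bounds we make the cuts at fixed layers.

\begin{definition}
Fix a pattern $\eps$. Let $c_1=\min(s_1,1)$ and $c_h=\min(s_h,1)$, and choose integers $c_i\ge\lfloor\lambda(s_i)\rfloor$ for inner $i$. For large $n$, the \emph{frame} is the union of the $\sum c_i-|\eps|$ middle layers. We split all layers into \emph{bands}, band $i$ running from layer $l_i$ to layer $u_i$, so that
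\[
l_1=0,\qquad l_{i+1}=u_i+1-\eps_i,\qquad u_h=n,
\]
band $i$ contains exactly $c_i$ layers of the frame, and inner bands contain no other layers.
\end{definition}

If $\eps_i=1$, then $c_i,c_{i+1}\ge1$ and bands $i$ and $i+1$ share a layer of the frame. Call band $i$ \emph{plain} if $i\in\{1,h\}$ or $c_i=\lfloor\lambda(s_i)\rfloor$. An interval inside a plain band contains at most $s_i$ sets of the frame: it contains none if $c_i=0$, and at most $2^{c_i-1}\le s_i$ otherwise.

The next lemma follows the unions of the levels of a copy, as is done in \cite{BN,GLL,GMT}.

\begin{lemma}\label{bands}
Let $\F$ be a subfamily of the frame containing all shared layers. Given a copy of $K$ in $\F$, let $V_i$ be the union of its $i$th level. Then there are an index $i$ and a set $A\subseteq V_i$ with $|A|=l_i$ and $|V_i|\le u_i$, such that $|\F\cap[A,B]|>s_i$ for every $B\supseteq V_i$ of size $u_i$.
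\end{lemma}

\begin{proof}
Call $i$ \emph{late} if $|V_i|>u_i$, or if $\eps_i=1$, $|V_i|=u_i$ and $V_i$ itself belongs to level $i$ of the copy. The index $h$ is not late. Let $i$ be the first index that is not. With $V_0=\emptyset$ we have $|V_{i-1}|\ge l_i$, so we can choose $A\subseteq V_{i-1}$ of size $l_i$.

The interval $[A,B]$ contains the $a_i$ sets of level $i$. If $\eps_{i-1}=1$, then $A$ is a further member of $\F$, since either $A\subsetneq V_{i-1}$ or $A$ belongs to level $i-1$. If $\eps_i=1$, then $B$ is a further member, since $i$ is not late. When both apply, $A\ne B$, because the interval contains other sets. This gives $s_i+1$ members.
\end{proof}

\begin{lemma}\label{ealpha}
$e(K)=\alpha(K)$.
\end{lemma}

\begin{proof}
By Lemma \ref{bands}, a frame with only plain bands is $K$-free. It has $\alpha(\eps)$ layers. Consecutive layers of any Boolean lattice embed into the same number of middle layers of all large ones, so $e(K)\ge\alpha(K)$.

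Conversely, let $\F$ consist of the $e(K)$ middle layers with $n$ large, and cut one chain $C$ as in Lemma \ref{cut}. If $|\F\cap C\cap I_i|=c\ge1$, then $s_i\ge|\F\cap I_i|\ge2^{c-1}$, so $c\le\lfloor\lambda(s_i)\rfloor$. For $i\in\{1,h\}$ we even have $c\le1$, as otherwise $|\F\cap I_i|\ge n/2-O(1)$. Summing over the sets $C\cap I_i'$ gives $e(K)=|\F\cap C|\le\alpha(\eps)$.
\end{proof}

\section{An optimal estimate for arbitrary posets}

\begin{notation}
For an integer $k\ge1$ let $\gamma_k=W_{k+1}/2^k$. Then $\gamma_k\le1$ and $\gamma_k=O(k^{-1/2})$. With $\{\cdot\}$ denoting the fractional part, put
\[
b_k=k(h-2)+2+\frac{p-h-2}{2^k},\qquad b_k^*=\lfloor b_k\rfloor+\Big(1-\frac{1-\{b_k\}}{\gamma_k}\Big)^+.
\]
Thus $\lfloor b_k\rfloor\le b_k^*\le b_k$. Finally, let $\psi(y)=(1-\gamma_k)\lceil y\rceil+\gamma_ky$.
\end{notation}

\begin{lemma}\label{linear}
For every integer $s\ge0$ we have $\lambda(s)\le\psi(\lambda(s))\le k+s/2^k$.
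\end{lemma}

\begin{proof}
Only the second inequality needs proof, and only for $s\ge1$. Write $\lambda(s)=m+1-x$ with an integer $m\ge0$ and $0\le x<1$. Then $s\ge2^m-xW_m$ and $\psi(\lambda(s))=m+1-\gamma_kx$. So it suffices to show that
\[
2^m-xW_m\ge2^k(m+1-k)-xW_{k+1}.
\]
For $m\le k+1$ this follows from $2^{m-k}\ge m-k+1$ and $W_m\le W_{k+1}$. When $m\ge k+1$ is increased by one, the right side grows by $2^k$. Since $W_{m+1}\le2W_m$, the left side grows by at least $2^m-W_m\ge2^{m-1}\ge2^k$.
\end{proof}

\begin{theorem}\label{general}
Let $P$ have $p$ elements and height $h\ge2$. For $k\ge1$ and $n\ge2^{k+1}-2$,
\[
La(n,P)\le b_kW_n.
\]
If $b_k$ is an integer and $n\ge b_k+2^{k+1}-3$, then $La(n,P)\le\Sigma(n,b_k)$. Moreover, $\pi^+(P)\le b_k^*$.
\end{theorem}

\begin{proof}
Removing the minimal elements repeatedly shows that $P$ is a weak subposet of a complete poset $K$ with $p$ elements and $h$ levels. Fix a pattern. Since $\sum s_i=p-h+2|\eps|$,
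\begin{equation}\label{sum}
\sum_{i\in\{1,h\}}\Big(1+\frac{s_i-1}{2^k}\Big)+\sum_{1<i<h}\Big(k+\frac{s_i}{2^k}\Big)-|\eps|=b_k-(1-2^{1-k})|\eps|\le b_k.
\end{equation}
By Lemma \ref{linear}, $\beta_{2^k}(\eps)$ is at most the left side. Lemma \ref{count} with $d=2^k$ gives the first two claims.

The function $\psi$ is subadditive and fixes the integers. So $\psi(\beta(\eps))$ is also at most the left side of (\ref{sum}), and $y=\beta(K)$ satisfies $y\le\psi(y)\le b_k$. If $y>\lfloor b_k\rfloor$, then $\lceil y\rceil=\lfloor b_k\rfloor+1$, and $\psi(y)\le b_k$ rearranges to $y\le b_k^*$. Hence $\beta(K)\le b_k^*$ in every case, and (\ref{asym}) finishes the proof.
\end{proof}

For $p\ge h\ge3$, let $k(p,h)$ be the largest $k\ge1$ with $2^k(h-2)\le p-h-2$, or $1$ if there is no such $k$.

\begin{theorem}\label{sharp}
Let $p\ge h\ge3$ and $k=k(p,h)$, and let $P$ range over the posets with $p$ elements and height $h$. Then $\max_Pe(P)=\lfloor b_k\rfloor$. If $\{b_k\}\le1-\gamma_k$, then $f(p,h)=\lfloor b_k\rfloor$. If $b_k$ is an integer, then
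\[
\max_PLa(n,P)=\Sigma(n,b_k)\qquad\text{for all }n\ge b_k+2^{k+1}-3.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{general} it is enough to find one $P$ with $e(P)\ge\lfloor b_k\rfloor$.

Suppose first that $p-h-2\ge2(h-2)$. Write $p-h-2=2^k(h-2+j)+r$ with $0\le j<h-2$ and $0\le r<2^k$. Take $a_1=a_h=2$. Let $j$ of the inner numbers $a_i-1$ equal $2^{k+1}$, let one equal $2^k+r$, and let the rest equal $2^k$. This complete poset has $p$ elements, and its zero pattern satisfies
\begin{equation}\label{witness}
\alpha(0)=2+(k+1)(h-2)+j=\lfloor b_k\rfloor,\qquad\beta(0)=\lfloor b_k\rfloor+\Big(1-\frac{2^k-r}{W_{k+1}}\Big)^+=b_k^*.
\end{equation}
Lemma \ref{ealpha} now applies.

Otherwise $k=1$, $t=\lfloor(p-h)/2\rfloor\le h-2$ and $\lfloor b_1\rfloor=h-1+t$. For $t=0$ take a chain with $h$ elements. For $t\ge1$ take $K_{2,3,\dots,3,2,1,\dots,1}$ with $t-1$ threes and $h-t-1$ ones, and let $\eps_i=1$ exactly for $t<i<h$. Then $s_1=s_h=1$ and all inner $s_i$ equal $2$, so $\alpha(\eps)=h-1+t$. In both cases add an isolated element if $p-h$ is odd.
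\end{proof}

\begin{remark}
The coefficient $b_1$ is that of Theorem \ref{bn}. The first bound of Theorem \ref{gmt} exceeds $b_k$ by $(h+1)(k/2-1+2^{-k})$, which is positive for all $k\ge2$. For instance, when $p=21$ and $h=3$, Theorems \ref{bn} and \ref{gmt} give $11$ and $9$, while $f(21,3)=7$. For $h\ge3$, $p\ge3h-2$ and $k=k(p,h)$, the inequality $y\le1+\log_2y$ on $[1,2]$ gives
\[
b_k\le(h-2)\log_2\frac{p-h-2}{h-2}+h,
\]
with equality whenever the logarithm is an integer.
\end{remark}

\section{Exact results}

\begin{definition}
A complete poset is \emph{tight} if it has a pattern $\eps$ such that
\begin{enumerate}
\item[(i)] $s_1=s_h=1$, and every inner $s_i$ is good and at least $2$;
\item[(ii)] whenever $\eps_i=1$, either $\min(a_i,a_{i+1})=1$ or $\max(s_i,s_{i+1})\le4$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{exact}
If $K$ is tight with pattern $\eps$, then $e(K)=\alpha(\eps)$ and
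\[
La(n,K)=\Sigma(n,e(K))\qquad\text{for all }n\ge e(K)+1.
\]
In particular, this holds for $K=K_{2,a_2,\dots,a_{h-1},2}$, with $e(K)=2+\sum_{1<i<h}\lceil\log_2a_i\rceil$, whenever all inner numbers $a_i-1$ are good and at least $2$.
\end{theorem}

\begin{proof}
By (i), $\beta_2(\eps)=\alpha(\eps)\le\alpha(K)\le\beta_2(K)$. We show that $\eps$ maximizes $\beta_2$. Then all four numbers equal $e(K)$, and Lemma \ref{count} with $d=2$ gives the upper bound. The middle layers give the lower bound.

Write $g_i=\phi_2$ for $i\in\{1,h\}$ and $g_i=\lambda$ otherwise. Let $\eps'$ be a maximizing pattern, with numbers $s_i'$. If $a_i=1$, then $g_i(s_i')=\eps'_{i-1}+\eps'_i$, so raising an entry of $\eps'$ next to this level does not decrease $\beta_2$. We may therefore assume that $\eps'_i=1$ whenever $\min(a_i,a_{i+1})=1$. We claim that
\[
g_i(s_i')\le g_i(s_i)+\frac{s_i'-s_i}2\qquad(1\le i\le h).
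\]
For $i\in\{1,h\}$ this is the inequality $\phi_2(s)\le(s+1)/2$. For inner $i$ with $s_i\in\{2,4\}$ it is Lemma \ref{linear} with $k=1$. Since $3$ is not good, only $s_i\ge5$ remains. There (ii) and our assumption give $s_i'\ge s_i$, and (\ref{step}) applies.

As $\sum(s_i'-s_i)/2=|\eps'|-|\eps|$, summing the claim yields $\beta_2(\eps')\le\beta_2(\eps)$. The last statement of the theorem is the case $\eps=0$.
\end{proof}

\begin{remark}
Theorem \ref{exact} contains the exact part of Theorem \ref{bn}, with the same range of $n$. The six base posets other than the trivial $K_1$ are tight, with patterns $(0)$, $(1,1)$, $(0,0)$, $(1,0,1)$, $(1,0)$ and $(0,1)$. Tightness is preserved by $\otimes$ (concatenate the patterns) and by $\oplus$ (put a $1$ between them). Here $K_1$ is allowed as an operand, with the empty pattern. In each case a level that becomes inner gets $s_i=2$, and the other $s_i$ stay the same.

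The pattern $(1,1)$ also shows that $D_a$ is tight when $a+1$ is good, which is the exact result of \cite{GLL} for these posets.

The restriction $a_1,a_h\le2$ implied by (i) is necessary. If $a_1\ge3$, then $s_1\ge2$ for every pattern. By Lemma \ref{bands}, for large $n$ a set can then be added below the $e(K)$ middle layers without creating $K$. The case $a_h\ge3$ is symmetric.
\end{remark}

\section{Families larger than the middle layers}

We now show that the fractional parts of $\lambda$ are not an artifact of the method. Following Ellis, Ivan and Leader \cite{EIL}, we label the points of $[n]$ by vectors over a finite field, and call a set \emph{dependent} if its list of labels is linearly dependent. They used the $q+1$ lines of $\mathbb F_q^2$ to find one dependent set in each large interval. We count these sets, and spread the deletions over a carefully chosen number of layers.

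\begin{theorem}\label{lower}
There is an absolute constant $\kappa$ such that for every complete poset $K$ and every pattern $\eps$,
\[
\pi^-(K)\ge\beta(\eps)-\kappa\sum(\log_2s_i)^{-1/3},
\]
where the sum runs over the inner $i$ for which $s_i$ is not good.
\end{theorem}

\begin{proof}
We build a subfamily of a frame. Each layer of the frame has $(1-o(1))W_n$ sets. Band $i$ is left plain if $s_i$ is good or smaller than a large absolute constant. In the second case we lose less than $1$ against $\lambda(s_i)$, which is covered by the choice of $\kappa$.

For any other inner $i$, write $s_i=2^m-xW_m$ with $2^{m-1}<s_i<2^m$ and $0<x<1$, so that $\lambda(s_i)=m+1-x$. Take $c_i=m+1$. Let $q$ be a power of $2$ with $m^{1/3}\le q<2m^{1/3}$. Let $t=\lceil xq\rceil+t_0$, where $t_0$ is an absolute constant fixed below. As $m$ is large, $t\le2q$.

For each of the $t$ layers $r$ nearest to the middle of the band, choose a labelling $[n]\to\mathbb F_q^r$ and delete the dependent $r$-sets. Under a random labelling an $r$-set is dependent with probability at most $\sum_{j<r}q^{j-r}\le1/(q-1)$. So we can arrange that at most this proportion of each layer is deleted. The band then keeps at least
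\[
\Big(m+1-\frac t{q-1}-o(1)\Big)W_n=\big(\lambda(s_i)-O(m^{-1/3})-o(1)\big)W_n
\]
sets, and its first and last layers are intact.

By Lemma \ref{bands}, it remains to show that every interval $[A,B]$ with $|A|=l_i$ and $|B|=u_i$ has lost at least $xW_m$ sets. Fix one of the chosen layers $r$ and a set $T\in[A,B]$ of size $r-2$. Put $N=|B\setminus T|$, so $N\ge m/3$.

If $T$ is dependent, so are all its supersets. Otherwise the quotient of $\mathbb F_q^r$ by the span of the labels of $T$ is a plane. Assign each point of $B\setminus T$ to one of the $q+1$ lines through the origin that contains its image. Two points assigned to the same line form a dependent set together with $T$. By the Cauchy--Schwarz inequality, the proportion of such pairs is at least
\[
\frac1{q+1}-\frac1N=\frac{1-O(1/q)}q.
\]
Averaging over $T$, at least this proportion of the $r$-sets of $[A,B]$ has been deleted.

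Since $|r-l_i-m/2|\le q+1$, the number of $r$-sets in $[A,B]$ is $(1-O(q^2/m))W_m=(1-O(1/q))W_m$. So, for an absolute constant $\kappa_0$ that does not depend on $t_0$, the number of sets lost is at least
\[
\frac tq\Big(1-\frac{\kappa_0}q\Big)W_m\ge\frac{t-2\kappa_0}qW_m.
\]
This is at least $xW_m$ if $t_0\ge2\kappa_0$.
\end{proof}

Together with (\ref{asym}), this shows for example that $\pi^-(D_a)$ and $\pi^+(D_a)$ are both $\lambda(a+1)-O((\log a)^{-1/3})$. So the upper bound $\lambda(a+1)$ of \cite{GLL} is sharp up to $o(1)$, as $a\to\infty$, also in the cases left open there. For arbitrary posets we obtain the following.

\begin{theorem}\label{fph}
For all $p\ge h\ge3$ and $k=k(p,h)$,
\[
\max\big\{\lfloor b_k\rfloor,\ b_k^*-\kappa k^{-1/3}\big\}\le f(p,h)\le b_k^*,
\]
where $\kappa$ is an absolute constant.
\end{theorem}

\begin{proof}
Theorems \ref{general} and \ref{sharp} give $\lfloor b_k\rfloor\le f(p,h)\le b_k^*$. Taking $\kappa\ge1$ settles $k=1$. For $k\ge2$ apply Theorem \ref{lower} to the poset and pattern of (\ref{witness}). Among its inner $s_i$, only $2^k+r$ can fail to be good.
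\end{proof}

Theorem \ref{lower} does not beat the middle layers when the fractional part of $\lambda(s_i)$ is small. A second construction covers nearly all of that range. It keeps only the dependent sets of one layer, as Tompkins \cite{Tom} did for $D_2$. We raise the dimension of the label space, so that sets with two independent linear relations become negligible.

\begin{notation}
With $z=\lfloor m/2\rfloor$, let
\[
J_m=\max_{t\ge0}\Big(\binom{z+t}t-\sum_{0\le j<t}\binom{z+t}j\Big).
\]
\end{notation}

We have $J_3=1$, $J_4=J_5=2$ and $J_m=O(2^{4m/5})$. To see the last bound, note that for $t\ge0.6z$ the last three subtracted terms add up to at least $(0.6+0.6^2+0.6^3-o(1))\binom{z+t}t$. For large $m$ the difference is then negative. For $t<0.6z$ it is at most $2^{z+t}\le2^{4m/5}$.

\begin{theorem}\label{strict}
Let $\eps$ be a pattern with $\alpha(\eps)=e(K)$. If $2^m-W_m+J_m\le s_i<2^m$ for some inner $i$ and some $m\ge3$, then $\pi^-(K)>e(K)$.
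\end{theorem}

\begin{proof}
Take the frame in which $c_i=m+1$ and all other bands are plain. It has $e(K)+1$ layers. Let $r=u_i-z$, fix a large integer $D\ge z$, and label the points independently and uniformly by vectors of $\mathbb F_3^{r+D}$. Let $\nu(F)$ be the dimension of the space of linear relations among the labels of $F$.

Obtain $\F$ from the frame by deleting the independent sets of layer $r$, and the dependent sets of the layers strictly between $l_i$ and $r$. Let $\F'=\{F\in\F:\nu(F)\le1\}$.

Reveal the labels of an $(r+t)$-set of the frame one by one. After $j$ labels, the next falls in their span with probability at most $3^{j-r-D}$, with equality if they are independent. These bounds add up to $\frac123^{t-D}-o(1)$. So the set is dependent with probability $\frac123^{t-D}+O_K(9^{-D})+o(1)$, and it has $\nu\ge2$ with probability $O_K(9^{-D})$. Therefore
\[
\frac{\mathbb E|\F'|}{W_n}\ge e(K)+\frac{3^{-D}}2\Big(1-\sum_{t\ge1}3^{-t}\Big)-O_K(9^{-D})-o(1).
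\]
The labels span the whole space with probability $1-o(1)$. Hence, if $D$ is large enough, then for all large $n$ some spanning labelling has $|\F'|\ge(e(K)+3^{-D}/5)W_n$.

Suppose that this $\F'$ contains a copy of $K$, and apply Lemma \ref{bands} to it as a copy in $\F$. The index obtained must be $i$, because the other bands are plain. The set $V_i$ lies inside a set of level $i+1$, so $\nu(V_i)\le1$. The labels span a space of dimension at least $u_i$, so we can extend $V_i$ to a set $B$ of size $u_i$ with $\nu(B)\le1$. The dependent sets of $[A,B]$, if there are any, are those containing the support of the unique relation. They form an interval $[Z,B]$.

Consider the excess $|\F\cap[A,B]|-(2^m-W_m)$. It is $0$ if there are no dependent sets or if $|Z|>r$. If $|Z|=r-t$ with $t\ge0$ and $Z\ne A$, it equals
\[
\binom{z+t}t-\sum_{0\le j<t}\binom{z+t}j\le J_m.
\]
If $Z=A$, it equals $W_m-\sum_{0<j<m-z}\binom mj$. This is $2=J_4$ for $m=4$. For every other $m\ge3$ it is at most $0$, as the last term ($m$ odd) or the last two terms ($m$ even) of the sum show. So $|\F\cap[A,B]|\le s_i$ in all cases, contradicting Lemma \ref{bands}.
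\end{proof}

\begin{remark}
In particular $\pi^-(D_a)>e(D_a)$ for $a=5,6$, for $11\le a\le14$ and for $23\le a\le30$. (Values at the top of the last two ranges, such as $14$ and $30$, already follow from \cite{EIL}.) Among the $a$ with $2^{m-1}\le a+1<2^m$, Theorems \ref{exact} and \ref{strict} decide whether $D_a$ satisfies the conjecture for all but $J_m-1$ values. The first case we cannot decide is $D_{10}$.
\end{remark}

\section{Almost all posets}

A statement holds for \emph{almost all} posets on $[p]$ if the proportion of partial orders on $[p]$ for which it fails tends to $0$ as $p\to\infty$. We need the following structure theorem.

\begin{theorem}[Kleitman, Rothschild \cite{KR}]\label{kr}
Almost all posets on $[p]$ can be partitioned into antichains $X_1,X_2,X_3$ with $|X_1|,|X_3|=(\frac14+o(1))p$, such that every relation goes from a lower index to a higher one, and all of $X_1$ is below all of $X_3$.
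\end{theorem}

A typical poset has only about half of the possible relations involving $X_2$. However, a copy of it inside few layers is forced to have many more.

\begin{lemma}\label{forced}
Let $a=\lfloor p/2-p^{3/4}\rfloor$ and $H=\lfloor\log_2p\rfloor+3$. Almost all posets $P$ on $[p]$ have the following two properties.
\begin{enumerate}
\item[(i)] $P$ is a weak subposet of some $K_{a_1,a_2,a_3}$ with $a_1,a_3\ge2$ and $|a_2-p/2|\le p^{2/3}$.
\item[(ii)] Every copy of $P$ inside $H$ consecutive layers contains a copy of $K_{2,a,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=p^{2/3}$ and $a_i=|X_i|$. There are at least $2^{\lfloor p^2/4\rfloor}$ posets on $[p]$. Each of the $3^p$ partitions carries $2^{a_2(p-a_2)}$ posets with relations as in Theorem \ref{kr}, one for each bipartite graph between $X_2$ and $X_1\cup X_3$. So at most $3^p2^{p^2/4-t^2}$ of them have $|a_2-p/2|>t$. This proves (i).

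By Hoeffding's inequality and a union bound, at most $3^p2^pe^{-t^2/8}2^{p^2/4}=o(2^{p^2/4})$ of these posets fail the following condition.
\begin{quote}
$(*)$ If $S\subseteq X_1\cup X_3$ and $T\subseteq X_2$ both have at least $t$ elements, then at least a quarter of the pairs in $S\times T$ are comparable.
\end{quote}
Assume $(*)$, take a copy of $P$ as in (ii), and identify the elements of $P$ with their images.

Let $U$ be the union of the sets of $X_1$. It lies inside every set of $X_3$, so each set of $X_1$ misses at most $H$ points of $U$. Let $Z$ consist of the points of $U$ missed by at least $a_1/4$ sets of $X_1$. Double counting gives $|Z|\le4H$.

By $(*)$, all but at most $t$ elements of $X_2$ lie above at least $a_1/4$ elements of $X_1$. Each of these contains $U\setminus Z$, since a point missed by a set is missed by all its subsets.

Let $Z_0$ consist of the points of $Z$ that lie in fewer than $t$ sets of $X_1$. By $(*)$, each point of $Z\setminus Z_0$ is missed by fewer than $t$ sets of $X_2$. Hence $U\setminus Z_0$ is contained in all but at most $(4H+1)t$ sets of $X_2$. It also contains at least $a_1-4Ht\ge2$ sets of $X_1$.

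The same argument for the complements gives two sets of $X_3$ that both contain all but at most $(4H+1)t$ sets of $X_2$. Since $a_2-(8H+2)t\ge a$ for large $p$, we have found $K_{2,a,2}$.
\end{proof}

\begin{theorem}\label{typical}
Let $2^m\le p<2^{m+1}$ and $p_m=2^{m+1}-2W_m$. There is an absolute constant $\kappa$ such that almost all posets $P$ on $[p]$ satisfy the following.
\begin{enumerate}
\item[(a)] Both $\pi^-(P)$ and $\pi^+(P)$ are within $\kappa m^{-1/3}$ of $2+\lambda(\lfloor p/2\rfloor)$.
\item[(b)] If $2^m+\kappa p^{4/5}\le p\le p_m-\kappa p^{4/5}$, then $e(P)=m+2$ and $La(n,P)=(e(P)+O_P(1/n))W_n$.
\item[(c)] If $p_m+\kappa p^{4/5}\le p\le2^{m+1}-\kappa p^{4/5}$, then $e(P)=m+2<\pi^-(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$, $a$ and $a_2$ be as in Lemma \ref{forced}, and let $K=K_{2,a,2}$. Part (i) of the lemma, (\ref{wide}) and (\ref{asym}) give
\begin{equation}\label{typup}
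La(n,P)\le\big(2+\lambda(a_2-1)+2p/n\big)W_n.
\end{equation}
By part (ii), every $K$-free family inside $m+3$ consecutive layers is $P$-free.

Since $a<2^m$, the family of Theorem \ref{lower} for $K$ and the zero pattern occupies at most $m+3$ layers. Hence $\pi^-(P)\ge2+\lambda(a-1)-O(m^{-1/3})$. By (\ref{step}), both $\lambda(a-1)$ and $\lambda(a_2-1)$ differ from $\lambda(\lfloor p/2\rfloor)$ by $O(p^{3/4}/W_{m-1})=O(p^{-1/4}\sqrt m)$. This proves (a).

In cases (b) and (c), the numbers $a-1$ and $a_2-1$ lie in $[2^{m-1},2^m)$. Lemma \ref{ealpha} and (\ref{wide}) give $e(K)=\alpha(0)=m+2$, so $e(P)\ge m+2$. By (\ref{typup}), $e(P)<m+3$.

In case (b) the number $a_2-1$ is good, so (\ref{typup}) matches the lower bound $\Sigma(n,m+2)=(m+2-O_P(1/n))W_n$. In case (c) we have $a-1\ge2^m-W_m+J_m$ if $\kappa$ is large enough. The family of Theorem \ref{strict} for $K$ occupies $m+3$ layers, so it is $P$-free, and $\pi^-(P)>m+2$.
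\end{proof}

\begin{remark}
As $W_m$ has order $2^m/\sqrt m$, the integers $p$ in (b) have density one, and the range in (c) is nonempty for every large $m$. Thus the conjecture of Bukh and of Griggs and Lu holds for almost all posets of almost every size, even with the error term $O(1/n)$. It fails for almost all posets whose size lies in the range (c), a little below a power of two.
\end{remark}

\end{document}
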